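\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage[marginratio=1:1,height=8.5in,width=6.5in,tmargin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}

\title[Simplicial volume and isolated hypersurfaces]{Simplicial volume and isolated totally geodesic hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 20F65, 20J06}

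\begin{abstract}
We give a short, self-contained proof of a theorem of Connell, Ruan and Wang: a closed nonpositively curved manifold of dimension at least two that contains an isolated closed totally geodesic hypersurface has positive simplicial volume. The proof writes down a bounded cocycle of top degree, by truncating a volume cocycle of the hypersurface and summing its coboundary over all lifts.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
The \emph{simplicial volume} $\|M\|$ of a closed, connected, oriented manifold $M$ is the infimum of $\sum|a_i|$ over all real singular cycles $\sum a_i\sigma_i$ in the fundamental class $[M]$. It is positive in negative curvature \cite{Gromov,Thurston,InoueYano} and for locally symmetric spaces of noncompact type \cite{LafontSchmidt,ConnellFarb,Bucher}. In nonpositive curvature it may vanish, and one would like to know how little hyperbolicity is needed to prevent this. A suitable curvature or rank condition at a single point is enough \cite{ConnellWang}. In dimension four, so is a nonzero Euler characteristic \cite{KimWan}. Connell, Ruan and Wang \cite{CRW} found that hyperbolicity transverse to a single hypersurface is also enough.

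Suppose that $M$ is nonpositively curved, with universal cover $X$ and deck group $\Gamma$. Following \cite{CRW}, a closed totally geodesic submanifold $N\subset M$ is called \emph{isolated} if each lift $F\subset X$ of $N$ has these two properties:
\begin{enumerate}
\item[(I1)] For every $\gamma\in\Gamma$, the lifts $\gamma F$ and $F$ are equal or disjoint.
\item[(I2)] Every complete geodesic that stays within bounded distance of $F$ lies in $F$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{CRW}}]\label{thm:main}
A closed, connected, oriented, nonpositively curved Riemannian manifold $M$ of dimension $n\geq2$ satisfies $\|M\|>0$ whenever it contains an isolated closed totally geodesic submanifold $N$ of codimension one.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}. It uses only the textbook facts listed in Section \ref{sec:setting}. The applications to analytic manifolds in \cite[Corollaries 1.2 and 1.3]{CRW} are deduced there from the statement of the theorem, and we do not repeat them.

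\subsection{Connections with earlier work}
Positivity is known for closed aspherical manifolds of dimension at least two whose fundamental group is hyperbolic \cite{Mineyev}, or hyperbolic relative to subgroups of smaller dimension \cite{MineyevYaman,Franceschini}. These results do not apply directly, because (I1) and (I2) say nothing about flats away from $N$; see \cite[Sections 1.2 and 1.3]{CRW}.

The proof in \cite{CRW}, the only earlier one we know, straightens singular simplices. It builds a homological bicombing in the style of \cite{Mineyev}, cuts each simplex along the lifts of $N$ that almost separate it, refills the pieces with barycentric simplices, and estimates their volumes. Most of its length goes into making these steps compatible with passing to faces. We work with cochains instead, and none of these steps is needed. From \cite{CRW} we keep the geometric starting point: a geodesic that avoids a neighborhood of a lift has bounded projection to that lift. This is \cite[Lemma 3.10(1)]{CRW}, proved there through the Tits boundary. We reprove it by adding up angles, as is customary in rank one geometry (compare \cite{Ballmann,BestvinaFujiwara}).

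\subsection{Outline of the proof and plan of the paper}
We borrow two ideas from geometric group theory, although we quote no result from the papers concerned.
\begin{enumerate}
\item[(A1)] Hull and Osin \cite{HullOsin}, and in higher degrees Frigerio, Pozzetti and Sisto \cite{FPS}, extend quasi-cocycles from a hyperbolically embedded subgroup. They pull back by projections, sum over cosets, and show that each simplex has boundedly many exceptional cosets. The bounded classes obtained in this way are exact, so they do not detect $[M]$.
\item[(A2)] Bestvina, Bromberg, Fujiwara and Sisto \cite[Theorem 4.1]{BBFS} show that projections satisfying the axioms of \cite{BBF} can be perturbed so that certain coarse equalities become true equalities. Proposition \ref{prop:classes} is a version of this, with a direct proof in place of their forcing sequences. Proposition \ref{prop:unique} is in the spirit of \cite[Lemma 3.6]{BBFS}.
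\end{enumerate}

Let $F$ be a lift of $N$, let $W$ be a closed half-space bounded by $F$, and let $H$ be the stabilizer of $W$. Pull back a volume cocycle of $H\backslash F$ by a projection $X\to F$. Keep its values only on simplices that lie in $W$ and have small projection. The result is a bounded cochain $b$ of degree $n-1$, and our cocycle is
\[
\Omega=\sum_{\gamma H\in\Gamma/H}\gamma\cdot\delta b .
\]
On a fine triangulation, $\delta b$ sees only the simplices that meet $F$ from outside $W$, so $\Omega$ is nonzero on $[M]$. The main point is to bound the number of nonzero terms on an arbitrary simplex. For this we perturb the nearest point projection so that points hidden from $F$ behind a common lift have exactly the same image. For all but boundedly many lifts, a given simplex then either has small projection or has two vertices with the same image, and in both cases the term vanishes.

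Section \ref{sec:setting} fixes notation. Section \ref{sec:hyp} contains the geometry, and Section \ref{sec:shadows} the counting argument. We construct $\Omega$ in Section \ref{sec:cocycle} and evaluate it in Section \ref{sec:proof}.

\section{Setting and notation}\label{sec:setting}
Let $M$ and $N$ be as in Theorem \ref{thm:main}. We may take $N$ connected. Its lifts to $X$ are called \emph{walls}. They are disjoint, convex, and permuted transitively by $\Gamma$. Each wall $F$ separates $X$ into two components, and $\Stab_\Gamma(F)$ acts cocompactly on $F$. Since $N$ is compact and embedded, we can fix $\epsilon>0$ such that the \emph{tubes}
\[
U_F=\{x\in X: d(x,F)\leq\epsilon\}
\]
are pairwise disjoint. We write $[x,y]$ for the geodesic segment from $x$ to $y$, and $\Proj_F$ for the nearest point projection to $F$.

We use the following facts about Hadamard manifolds; see \cite[Chapters II.1 and II.2]{BH}.
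\begin{itemize}
\item The map $\Proj_F$ is $1$-Lipschitz. The function $d(\cdot,F)$ is convex, so tubes are convex. Off $F$ this function is smooth, and its gradient at $x$ is the unit vector pointing away from $\Proj_F(x)$.
\item The angles of a geodesic triangle add up to at most $\pi$. Hence those of a geodesic quadrilateral add up to at most $2\pi$.
\item A nonempty bounded set $A\subset F$ has a unique circumcenter in $F$. It lies within $\operatorname{diam}A$ of every point of $A$.
\end{itemize}
We also use two facts from topology. An augmentation-preserving chain map between two free resolutions of a module is unique up to chain homotopy and is a homotopy equivalence \cite[Section I.7]{Brown}. The manifold $M$ has a triangulation in which $N$ is a subcomplex \cite[Section 10]{Munkres}.

A \emph{$k$-cochain} on a set $Y$ is an arbitrary function $f:Y^{k+1}\to\RR$. Its coboundary is
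\[
\delta f(y_0,\dots,y_{k+1})=\sum_{i=0}^{k+1}(-1)^if(y_0,\dots,\widehat{y_i},\dots,y_{k+1}).
\]
If $f$ is alternating, so is $\delta f$. A $\Gamma$-invariant cochain on $X$ defines a singular cochain on $M$: evaluate it on the vertices of any lift of a singular simplex. This commutes with $\delta$, so an invariant $n$-cocycle $f$ has a well-defined value $\langle f,[M]\rangle$. We use the same convention for quotients of walls.

\section{Hyperbolicity away from the walls}\label{sec:hyp}
The following lemma is the only place where (I2) is used.

\begin{lemma}\label{lem:contract}
There is $\theta>0$ such that $d(\Proj_F(x),\Proj_F(y))\leq\theta$ for every wall $F$ and every segment $[x,y]$ disjoint from $U_F$.
\end{lemma}
\begin{proof}
It suffices to treat one wall $F$. Put $h=d(\cdot,F)$. There is $L>0$ such that no segment of length $L$ lies in $\{\epsilon/2\leq h\leq\epsilon\}$. Otherwise, take longer and longer such segments, move their midpoints into a compact set by $\Stab_\Gamma(F)$, and pass to a limit. This gives a complete geodesic that violates (I2). Put $\eta=\epsilon/(2L)$.

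Let $c$ be a unit speed parametrization of $[x,y]$ starting at $x$, and let $\alpha(t)\in[0,\pi]$ be the angle between $\dot c(t)$ and $-\nabla h$. We show that
\begin{equation}\label{eq:turn}
s<t\quad\text{and}\quad d\bigl(\Proj_F(c(s)),\Proj_F(c(t))\bigr)\geq L\qquad\Longrightarrow\qquad\alpha(t)-\alpha(s)\geq2\eta .
\end{equation}
Let $u$ and $v$ be the points with $h=\epsilon$ on the perpendiculars from $c(s)$ and $c(t)$ to $F$. They have the same projections as $c(s)$ and $c(t)$, so $d(u,v)\geq L$. By convexity, $h\leq\epsilon$ on $[u,v]$. Hence $h$ drops below $\epsilon/2$ on $[u,v]$ within distance $L$ of $u$. By convexity again, the derivative of $h$ at $u$ in the direction of $v$ is at most $-\eta$. This derivative is $\cos\angle_u(c(s),v)$, so $\angle_u(c(s),v)\geq\pi/2+\eta$. In the same way, $\angle_v(c(t),u)\geq\pi/2+\eta$. The other two angles of the quadrilateral $c(s),u,v,c(t)$ are $\alpha(s)$ and $\pi-\alpha(t)$. The four angles add up to at most $2\pi$, which gives \eqref{eq:turn}.

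Suppose that $d(\Proj_F(x),\Proj_F(y))\geq kL$ for a positive integer $k$. For $0\leq j\leq k$, let $t_j$ be the first time at which $\Proj_F(c(t))$ is at distance $jL$ from $\Proj_F(x)$. Applying \eqref{eq:turn} to consecutive times gives $2\eta k\leq\alpha(t_k)-\alpha(t_0)\leq\pi$. So $\theta=L(1+\pi/(2\eta))$ works.
\end{proof}

\begin{definition}
A wall $F$ divides $X$ into three \emph{pieces}: $F$ itself and the two components of $X\setminus F$. Put
\[
d_F(x,y)=\begin{cases}d(\Proj_F(x),\Proj_F(y))&\text{if $x$ and $y$ lie in the same piece,}\\ \infty&\text{otherwise.}\end{cases}
\]
\end{definition}
The function $d_F$ is symmetric and satisfies the triangle inequality, and $d_{\gamma F}(\gamma x,\gamma y)=d_F(x,y)$ for $\gamma\in\Gamma$. From now on we fix $D=3\theta$. The next lemma is a form of the Behrstock inequality \cite{Behrstock,BBF}.

\begin{lemma}\label{lem:key}
For distinct walls $F$ and $G$, the set $\{x\in X: d(x,F)\leq d(x,G)\}$ has $d_G$-diameter at most $D$.
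\end{lemma}
\begin{proof}
Let $x$ and $y$ belong to this set, and let $x'$ and $y'$ be their nearest points in $U_F$. No point of $U_G$ is closer to $x$ than $x'$ is, and $x'\notin U_G$. So $[x,x']$ misses $U_G$. The same holds for $[y',y]$, and also for $[x',y']\subset U_F$. Each of these three segments therefore lies on one side of $G$, and Lemma \ref{lem:contract} gives $d_G(x,y)\leq3\theta$.
\end{proof}

\section{Combinatorics of shadows}\label{sec:shadows}

\begin{definition}
For distinct walls $F$ and $G$, the \emph{shadow} of $G$ seen from $F$ is
\[
\Sh_F(G)=\{x\in X: d_G(o,x)>2D\text{ for all }o\in F\}.
\]
Let $\sim_F$ be the smallest equivalence relation on $X$ for which $x\sim_Fy$ whenever $x,y\in\Sh_F(G)$ for some wall $G\neq F$.
\end{definition}
These relations are equivariant: $x\sim_Fy$ if and only if $\gamma x\sim_{\gamma F}\gamma y$. A point of $F$ lies in no shadow seen from $F$, so it is $\sim_F$-equivalent only to itself.

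\begin{proposition}\label{prop:classes}
If $x\sim_Fy$, then $d_F(x,y)\leq D$.
\end{proposition}
\begin{proof}
Fix $o\in F$ and put $S(G)=\{z\in X:d_G(o,z)>2D\}$, so that $\Sh_F(G)\subset S(G)$.

\begin{claim}
Let $G_0,\dots,G_m$ be distinct walls such that $d(o,G_0)\leq d(o,G_i)$ for all $i$, and $S(G_i)\cap S(G_{i+1})\neq\emptyset$ for $1\leq i<m$. Then $A=S(G_1)\cup\dots\cup S(G_m)$ has $d_{G_0}$-diameter at most $D$.
\end{claim}

We use induction on $m$, the case $m=0$ being empty. Let $G_j$ be a wall nearest to $o$ among $G_1,\dots,G_m$. By induction, with $G_j$ in the role of $G_0$, each of the sets
\[
\bigcup_{1\leq i<j}S(G_i)\qquad\text{and}\qquad\bigcup_{j<i\leq m}S(G_i)
\]
has $d_{G_j}$-diameter at most $D$. Each is empty or meets $S(G_j)$. It follows that $d_{G_j}(o,z)>D$ for all $z\in A$. Since $d(o,G_0)\leq d(o,G_j)$, Lemma \ref{lem:key} shows that no $z\in A$ satisfies $d(z,G_0)\leq d(z,G_j)$. Thus every point of $A$ is nearer to $G_j$ than to $G_0$. A second application of Lemma \ref{lem:key} proves the claim.

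If $x\sim_Fy$ and $x\neq y$, then $x$ and $y$ are joined by a chain of shadows $\Sh_F(G_1),\dots,\Sh_F(G_m)$ in which consecutive members intersect. In a shortest such chain the walls are distinct. Apply the claim with $G_0=F$.
\end{proof}

\begin{proposition}\label{prop:unique}
Given $x,y,z\in X$, at most one wall $F$ satisfies
\[
d_F(x,y)>3D,\qquad d_F(x,z)>3D\qquad\text{and}\qquad y\not\sim_Fz .
\]
\end{proposition}
\begin{proof}
Suppose that $F\neq G$ are two such walls, with $d(x,F)\leq d(x,G)$. By Lemma \ref{lem:key}, $d_G(o,x)\leq D$ for every $o\in F$. Hence $y,z\in\Sh_F(G)$, which contradicts $y\not\sim_Fz$.
\end{proof}

Call a wall $F$ \emph{exceptional} for $\sigma=(x_0,\dots,x_n)\in X^{n+1}$ if $\sigma$ has $d_F$-diameter greater than $6D$ and $x_i\not\sim_Fx_j$ for all $i\neq j$.

\begin{corollary}\label{cor:count}
Each $\sigma\in X^{n+1}$ has at most $n^3/2$ exceptional walls.
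\end{corollary}
\begin{proof}
Let $F$ be exceptional, with $d_F(x_i,x_j)>6D$. As $n\geq2$, there is a third index $k$. After exchanging $i$ and $j$ if necessary, $d_F(x_i,x_k)>3D$. By Proposition \ref{prop:unique}, the pair $(i,\{j,k\})$ determines $F$. There are $(n+1)\binom n2\leq n^3/2$ such pairs.
\end{proof}

\section{Cohomological arguments}\label{sec:cocycle}
Fix a wall $F$ and one of the two closed half-spaces $W$ that it bounds. The group $H=\Stab_\Gamma(W)$ has index at most two in $\Stab_\Gamma(F)$, and it preserves the boundary orientation of $F$. So $H\backslash F$ is a closed, connected, oriented manifold of dimension $n-1$. This holds whether or not $N$ is two-sided.

\begin{lemma}\label{lem:omega}
There is an alternating $H$-invariant $(n-1)$-cocycle $\omega$ on $F$ such that $\langle\omega,[H\backslash F]\rangle=1$ and $\omega$ is bounded on tuples of diameter at most $8D$.
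\end{lemma}
\begin{proof}
Choose a bounded set $K\subset F$ that meets every $H$-orbit exactly once. Define an equivariant map $r:F\to H$ by $r(gK)=\{g\}$ for $g\in H$. Applying $r$ to vertices gives a chain map from the real singular complex of $F$ to the homogeneous bar complex of $H$. Both are free $\RR[H]$-resolutions of $\RR$, so this map is an equivariant homotopy equivalence. Hence some invariant $(n-1)$-cocycle $\omega_0$ on $H$ satisfies $\langle r^*\omega_0,[H\backslash F]\rangle=1$. Antisymmetrization is an augmentation-preserving chain map of the bar complex, so it is homotopic to the identity, and we may take $\omega_0$ alternating. Put $\omega=r^*\omega_0$. As the action is proper, $r$ sends the tuples of diameter at most $8D$ into finitely many $H$-orbits. So $\omega$ takes finitely many values on them.
\end{proof}

For $x\in X$, let $p(x)\in F$ be the circumcenter of $\{\Proj_F(y):y\sim_Fx\}$. This set has diameter at most $D$ by Proposition \ref{prop:classes}. The map $p:X\to F$ is $H$-equivariant, is constant on $\sim_F$-classes, is the identity on $F$, and satisfies
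\begin{equation}\label{eq:p}
d(p(x),\Proj_F(x))\leq D .
\end{equation}
Define an $(n-1)$-cochain on $X$ by
\[
b(x_1,\dots,x_n)=\begin{cases}\omega(p(x_1),\dots,p(x_n))&\text{if $x_i\in W$ and $d(p(x_i),p(x_j))\leq8D$ for all $i,j$,}\\ 0&\text{otherwise.}\end{cases}
\]
It is bounded, alternating and $H$-invariant. By Proposition \ref{prop:classes}, $W$ is a union of $\sim_F$-classes. So $b$ depends only on the classes of its arguments.

\begin{lemma}\label{lem:vanish}
Let $\sigma=(x_0,\dots,x_n)\in X^{n+1}$. Then $\delta b(\sigma)=0$ in each of the following cases:
\begin{enumerate}
\item all $x_i$ lie in $W$, and their images under $\Proj_F$ have pairwise distances at most $6D$;
\item $F$ is not exceptional for $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:p}, $b$ agrees with $p^*\omega$ on every face of $\sigma$, and $\omega$ is a cocycle.

(2) The cochain $\delta b$ is alternating and depends only on $\sim_F$-classes, so it vanishes if $x_i\sim_Fx_j$ for some $i\neq j$. Otherwise $\sigma$ has $d_F$-diameter at most $6D$, so its entries lie in one piece. If this piece is contained in $W$, then (1) applies. If not, $b$ vanishes on every face of $\sigma$.
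\end{proof}

\begin{proposition}\label{prop:bounded}
The formula
\[
\Omega(\sigma)=\sum_{\gamma H\in\Gamma/H}\delta b(\gamma^{-1}\sigma)
\]
defines a $\Gamma$-invariant $n$-cocycle on $X$ with $\|\Omega\|_\infty\leq n^3(n+1)\|b\|_\infty$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:vanish}(2), the term indexed by $\gamma H$ vanishes unless $\gamma F$ is exceptional for $\sigma$. Each wall comes from at most two cosets. By Corollary \ref{cor:count}, at most $n^3$ terms are nonzero, and each is at most $(n+1)\|b\|_\infty$ in absolute value. The group $\Gamma$ permutes the terms, so $\Omega$ is invariant. Since the sums are finite, $\delta\Omega=0$ can be checked term by term.
\end{proof}

\begin{rmk}
This does not make $\Omega$ the coboundary of an invariant cochain, because the series $\sum_{\gamma H}b(\gamma^{-1}\tau)$ need not converge. Here the construction differs from (A1), where the cochains themselves are summed.
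\end{rmk}

\section{Proof of the theorem}\label{sec:proof}

\begin{lemma}\label{lem:eval}
We have $\langle\Omega,[M]\rangle=\pm1$.
\end{lemma}
\begin{proof}
Triangulate $M$ with $N$ as a subcomplex, and lift the triangulation to $X$. After repeated barycentric subdivision, every simplex of $X$ has diameter at most $D$, and every simplex whose vertices lie in $F$ is contained in $F$. Order the vertices of $M$. This orders the vertices of each $n$-simplex $\sigma$ of $X$. Let $s(\sigma)=\pm1$ according to whether this order agrees with the orientation of $X$.

The group $\Gamma$ acts freely on simplices. So, as $\gamma H$ runs over $\Gamma/H$, the simplex $\gamma^{-1}\sigma$ runs once over the $H$-orbits in $\Gamma\sigma$. Therefore
\begin{equation}\label{eq:unfold}
\langle\Omega,[M]\rangle=\sum_{\sigma\bmod\Gamma}s(\sigma)\,\Omega(\sigma)=\sum_{\sigma\bmod H}s(\sigma)\,\delta b(\sigma),
\end{equation}
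and only finitely many terms are nonzero.

The simplices contained in $W$ contribute nothing, by Lemma \ref{lem:vanish}(1). The others lie in the opposite closed half-space $W'$. Let $\tau$ be an $(n-1)$-dimensional face of one of them. If $\tau\not\subset F$, then $\tau$ has a vertex outside $W$, so $b(\tau)=0$. If $\tau\subset F$, then $b(\tau)=\omega(\tau)$, because $p$ is the identity on $F$. Each $(n-1)$-simplex of $H\backslash F$ is a face of exactly one $n$-simplex of $H\backslash W'$. It occurs in \eqref{eq:unfold} with the sign given by the boundary orientation of $H\backslash W'$. Hence the last sum in \eqref{eq:unfold} equals $\pm\langle\omega,[H\backslash F]\rangle=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sum a_i\sigma_i$ be a real singular cycle representing $[M]$. By Lemma \ref{lem:eval},
\[
1=\Bigl|\sum a_i\,\Omega(\sigma_i)\Bigr|\leq\|\Omega\|_\infty\sum|a_i| .
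\]
Since $\|\Omega\|_\infty<\infty$ by Proposition \ref{prop:bounded}, we conclude that $\|M\|\geq1/\|\Omega\|_\infty>0$.
\end{proof}

\end{document}
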